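# Limit places admit weak local uniformization over any ground field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a $K$-trivial place of rank one of a function field $F|K$ of characteristic $p>0$, with separable residue field extension. We prove that $P$ admits weak local uniformization if $F$ has suitable models with smooth reduction on polydiscs that are intersections of polydiscs with centers algebraic over an Abhyankar subfield. No extension of $F$ is needed, and there is no bound on the dimension, the transcendence defect or the degree of imperfection of $K$. It follows that a large field is existentially closed in every function field having a rational place of this kind. The case of arbitrary places is not settled here.

## 1. Introduction and main results

Zariski [Z] proved local uniformization in characteristic $0$. In positive characteristic it is known up to dimension $3$, by Abhyankar [A] and Cossart and Piltant [CP]. In arbitrary dimension, Knaf and Kuhlmann proved it for Abhyankar places with separable residue field extension [KK1], and for function fields contained in the completion of such an Abhyankar subfield [KK2, Theorem 1.5]. Cutkosky [C] removed the separability hypothesis for Abhyankar places. An arbitrary place can be uniformized after a finite extension of the function field [KK2], which by Temkin [T] may be taken purely inseparable.

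Over imperfect fields even the following consequence of local uniformization is treated as open in [KK3]. It is the hypothesis of the axiomatization results in [ADF].

**(R4)** *A large field $K$ is existentially closed in every extension that has a $K$-rational place.*

Recently Perry and Schreieder [PS] sketched a proof of resolution of singularities over perfect fields of large characteristic. They also report an anonymous formal proof for all positive characteristics, which we have not examined. Resolution over a field $K$ would imply the results below for that $K$. Our proofs use neither announcement and apply to every $K$.

In this paper we treat places that lie on the boundary of what can be reached from Abhyankar subfields. **This falls short of local uniformization, and of (R4), for all places.** The limitation of the method is described at the end of this section.

Throughout, $K$ is a field of characteristic $p>0$ and $P$ is a $K$-trivial place of rank one of a function field $F|K$. The residue field $k=FP$ is assumed separable over $K$. We write the valuation as an absolute value $|\cdot|$ and extend it to algebraic closures, which are denoted by a tilde. The valuation ring of a field $E$ is $\mathcal O_E$, its maximal ideal is $\mathcal M_E$, and residues are denoted by a bar.

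For a vector or matrix $x$, we write $|x|$ for the largest absolute value of an entry, and $x^{(p)}$ for the result of raising all entries to the $p$-th power. Hasse derivatives are defined by $g(X+Y)=\sum_I\partial^Ig(X)\,Y^I$. An **Abhyankar subfield** is a subfield, finitely generated over $K$, on which the place is an Abhyankar place.

Let $Z\subset\mathcal O_F$ be finite. The pair $(P,Z)$ is **weakly $K$-uniformizable** if the inclusion $K[Z]\to\mathcal O_F$ factors through a smooth $K$-algebra. This algebra may have larger dimension than $F$.

Let $E\subseteq F$ be an Abhyankar subfield, let $F=E(w)$ with $w=(w_1,\dots,w_N)$, and let $\rho_1,\dots,\rho_N\in|F^\times|$. For $g\in E[X_1,\dots,X_N]$ put
$$\|g\|=\max_I|\partial^Ig(w)|\,\rho^I .$$
This is the Gauss norm of the polydisc with center $w$ and radius $\rho$. We consider two conditions.

**(A)** *For all $i$ we have $\rho_i\ \ge\ \inf\{|w_i-\alpha| : \alpha\in\tilde E\}$.*

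**(S)** *For $m=N-\operatorname{trdeg}F|E$ there are nonzero $f_1,\dots,f_m\in E[X]$ with $f_i(w)=0$ and*
$$\Big|\det\Big(\frac{\partial f_i}{\partial X_j}(w)\Big)_{1\le i,j\le m}\Big|\;\rho_1\cdots\rho_m=\|f_1\|\cdots\|f_m\| .$$

Condition (S) says that the equations have smooth reduction at the center of the polydisc. We set
$$\mathcal O_{w,\rho}=\{\,g(w)/h(w)\ :\ g,h\in E[X],\ \ \|g\|\le\|h\|=|h(w)|\ne0\,\}\ \subseteq\ \mathcal O_F .$$

**Theorem 1.1.** *Assume that $(E,w,\rho)$ satisfies* (A) *and* (S). *Then $(P,Z)$ is weakly $K$-uniformizable for every finite set $Z\subset\mathcal O_{w,\rho}$.*

If all inequalities in (A) are strict, the polydisc has an algebraic center, and the theorem follows quickly from [KK1] and Section 2. The substance lies in the case of equality. Then every strictly larger polydisc has an algebraic center, but the polydisc itself need not have one, and smooth reduction may be lost on every larger polydisc.

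We call $P$ a **limit place** if every finite subset of $\mathcal O_F$ lies in $\mathcal O_{w,\rho}$ for some triple satisfying (A) and (S). A smooth center of $P$ on an affine model gives such a triple with $E=K$ and $\rho_i=1$. So the rank one places of [KK1, Theorem 1.1] are limit places. Section 6 constructs limit places of arbitrarily large transcendence defect, with equality in (A).

**Corollary 1.2.** *The valuation ring of a limit place is a filtered colimit of smooth $K$-algebras.*

**Corollary 1.3.** *Let $P$ be a limit place with $FP=K$. For every finite set $Z\subset\mathcal O_F$ there is a $K$-embedding $F\to K((t))$ that maps each $\zeta\in Z$ to a power series with constant term $\zeta P$. If $K$ is large, then $K$ is existentially closed in $F$.*

The proof reduces Theorem 1.1 to a system of additive equations. Such a system may be solvable in $F$ while no Abhyankar subfield contains a sufficiently good approximate solution. Kuhlmann [Ku] found obstructions of this kind that persist even over defectless fields.

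We therefore move the Abhyankar subfield itself. The error of a best approximation has a large derivative, and deforming the subfield in that direction adds a variable that occurs linearly. This removes one equation. The step is then repeated over a larger Abhyankar subfield, at a much smaller scale.

Several ingredients have well-known sources:

- The passage to additive polynomials goes back to Kaplansky [Ka], and Lemma 5.1 is a form of a lemma of Hironaka [H].
- Best approximation by additive polynomials was studied by van den Dries and Kuhlmann [DK]. Our proof of it uses Christol's finiteness argument [Ch].
- The derivative of the error is an analogue of Kato's refined Swan conductor [Kt].

The method needs the approximating polydiscs to differ by translations and changes of radius only. If more general changes of coordinates are allowed, the higher order terms in the last estimate of Section 4 are no longer small. We have not been able to control them.

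## 2. Enlarging Abhyankar subfields

Suppose first that $|F^\times|$ is discrete. Since $k|K$ is separable, $\mathcal O_F$ is then a geometrically regular noetherian $K$-algebra, and Theorem 1.1 follows from Popescu's theorem [Po]. *In Sections 2 to 4, and in the proof of Theorem 1.1, we therefore assume that $|F^\times|$ is dense in $\mathbb R_{>0}$.*

The group $|F^\times|$ is countable. Choose a dense sequence $r_1,r_2,\dots$ in $\mathbb R_{>0}$ that is multiplicatively independent modulo $|F^\times|$. Let
$$L=F(\tau_1,\tau_2,\dots),\qquad |\tau_i|=r_i .$$
The absolute value of a polynomial in the $\tau_i$ is that of its unique largest term, and the residue field of $L$ is $k$ [KK1, Theorem 2.1]. The new variables can be removed again:

**Lemma 2.1.** *Every finitely generated $K$-subalgebra $S\subset\mathcal O_L$ admits a homomorphism $S\to\mathcal O_F$ that is the identity on $S\cap F$.*

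*Proof.* Write the generators of $S$ as quotients of polynomials in finitely many $\tau_i$. Substitute for $\tau_i$ an element of $F$ whose absolute value is close to $r_i$. The finitely many strict inequalities between the absolute values of the terms of these polynomials persist. Equalities occur only between terms with the same exponent, so they persist too. Hence no denominator vanishes, and the generators are mapped into $\mathcal O_F$. $\square$

From now on Abhyankar subfields are taken inside $L$. To **enlarge** an Abhyankar subfield means to replace it by an Abhyankar subfield containing it. A tuple over $L$ is **approximable** over $E$ if each entry $z$ satisfies $\inf_{\alpha\in\tilde E}|z-\alpha|\le1$. This property is preserved by enlarging $E$, by translations over $E$, by $\mathcal O_E$-linear maps and by $p$-th powers.

**Lemma 2.2.** *Let $E$ be an Abhyankar subfield and $z\in L$.*

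*a) If $r>\inf_{\alpha\in\tilde E}|z-\alpha|$, then after enlarging $E$ there is $b\in E$ with $|z-b|<r$.*

*b) If $z\neq0$, then after enlarging $E$ there is $b\in E$ with $|z-b|<|z|$.*

*In particular, finitely many given values and residues of $L$ can be realized in $E$.*

*Proof.* a) Choose $\alpha\in\tilde E$ with $|z-\alpha|<r$. As $|E^\times|$ has finite rational rank, there is an $i$ such that $|z-\alpha|<r_i<r$ and no positive power of $r_i$ lies in $|E^\times|$. Put $b=z+\tau_i$. Then $|b-\alpha|=r_i$. So $E(\alpha,b)$, and hence $E(b)$, has larger rational rank than $E$. Thus $E(b)$ is an Abhyankar subfield.

b) If $E(z)$ is an Abhyankar subfield, take $b=z$. Otherwise $\tilde E(z)$ has the same value group and residue field as $\tilde E$. Then $|z-\alpha|<|z|$ for some $\alpha\in\tilde E$, and a) applies. $\square$

The residue field $EP$ of an Abhyankar subfield lies in $k$, so it is separable over $K$. We use two results of Knaf and Kuhlmann.

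**(F1)** [KK1, Theorem 1.1] *The ring $\mathcal O_E$ is a directed union of smooth $K$-algebras.*

**(F2)** [KK1, Theorem 3.4 and Section 5] *There is a transcendence basis $T=\{x_i\}\cup\{y_j\}$ of $E|K$ such that the $|x_i|$ form a basis of $|E^\times|$, the $\bar y_j$ form a separating transcendence basis of $EP|K$, and $\mathcal O_E$ is a localization of an étale $\mathcal O_{K(T)}$-algebra.*

For $t\in T$ let $D_t=t\,\partial/\partial t$. The absolute value of an element of $K[T]$ is the maximum of those of its terms, so $|D_tg|\le|g|$ on $K(T)$. By étaleness $D_t$ preserves $\mathcal O_E$. Every element of $E^\times$ is a Laurent monomial in the $x_i$ times a unit, so
$$|D_tg|\le|g|\qquad(g\in E).$$
The derivation induced on $EP$ is $0$ for $t=x_i$, and $\bar y_j\,\partial/\partial\bar y_j$ for $t=y_j$.

A $p$-basis of $K$ together with $T$ is a $p$-basis of $E$. Let $\mu$ run through the monomials in this basis with exponents less than $p$, and write $g=\sum_\mu\lambda_\mu(g)^p\mu$. The same $p$-basis of $K$ together with the $\bar y_j$ is a $p$-basis of $EP$, and the $|x_i|$ are independent modulo $p$-th powers. Hence
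$$|g|=\max_\mu|\lambda_\mu(g)|^p\,|\mu| .\tag{1}$$

## 3. Additive equations over Abhyankar fields

This section contains the two facts about a fixed Abhyankar subfield $E$ on which the induction rests. An **additive system** over $\mathcal O_E$ is a map
$$\Phi(X)=AX^{(p)}+BX$$
with $M\times N$ matrices $A,B$ over $\mathcal O_E$. It is **anisotropic** if $\bar A\xi^{(p)}\ne0$ for all nonzero $\xi\in k^N$. In that case $|Ax^{(p)}|=|x|^p$ for all $x\in L^N$. We call $e\in E^M$ **reduced** if
$$|e-Ax^{(p)}|\ge|x|^p\quad\text{for all }x\in E^N\text{ with }|x|>1 .$$

**Lemma 3.1.** *Let $\Phi$ be anisotropic and $a\in E^M$. There is $b\in E^N$ with $|b|\le\max(1,|a|^{1/p})$ such that $a-\Phi(b)$ is reduced.*

*Proof.* The maps $\ell_{\mu,i}(x)=\lambda_\mu\big((Ax^{(p)})_i\big)$ are $E$-linear forms, and only finitely many of them are nonzero. By (1),
$$|x|=\max_{\mu,i}|\mu|^{1/p}\,|\ell_{\mu,i}(x)| .$$
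Choose $N$ of these forms for which $|\det|\cdot\prod|\mu|^{1/p}$ is maximal. By Cramer's rule, the maximum above is always attained on one of the chosen forms. For $e\in E^M$, let $\Lambda e$ be the unique $x$ with $\ell_{\mu,i}(x)=\lambda_\mu(e_i)$ for the chosen pairs $(\mu,i)$. Then $\Lambda$ is additive, and
$$\Lambda(Ax^{(p)})=x,\qquad|\Lambda e|\le|e|^{1/p}.$$

Define $d_0=\Lambda a$ and $d_{n+1}=-\Lambda(Bd_n)$. We claim that the $d_n$ lie in a finite-dimensional $K$-vector space.

Choose a basis $(\theta_j)$ of the finite separable extension $E|K(T)$. Then $(\theta_j^p)$ is also a basis, and $\lambda_\mu(\sum g_j\theta_j^p)=\sum\lambda_\mu(g_j)\theta_j$ for $g_j\in K(T)$. Moreover $g\,\lambda_\mu(g')=\lambda_\mu(g^pg')$. In coordinates, the map $x\mapsto-\Lambda(Bx)$ is therefore a finite sum
$$x\mapsto\sum_\mu\lambda_\mu(h^{-1}G_\mu x),$$
with $0\ne h\in K[T]$ and matrices $G_\mu$ over $K[T]$. We may assume that $hd_0$ has polynomial coordinates. For a polynomial vector $g$, this map sends $g/h$ to
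$$h^{-1}\sum_\mu\lambda_\mu(h^{p-2}G_\mu g).$$
The sum is a polynomial vector of degree at most $(\deg g+n_0)/p$, where $n_0$ does not depend on $g$. So the degrees of the $hd_n$ are bounded, which proves the claim.

Since $K$ is trivially valued, the numbers $|d_n|$ form a finite set. As $|d_{n+1}|\le|d_n|^{1/p}$, some $n$ satisfies $|d_n|\le1$. Put $b=d_0+\dots+d_{n-1}$ and $e=a-\Phi(b)$. The bound on $|b|$ is clear, and
$$\Lambda e=d_0-b-\Lambda(Bb)=d_n .$$
For $|x|>1$ we obtain $|e-Ax^{(p)}|^{1/p}\ge|d_n-x|=|x|$. $\square$

The entries of $\bar A$ lie in $k^p(\gamma)$ for some finite tuple $\gamma$ that is $p$-independent in $k$. By Lemma 2.2 b), the following therefore holds after enlarging $E$.

**(I)** *The entries of $\bar A$ lie in $(EP)^p(\gamma)$, for a finite tuple $\gamma$ over $EP$ that is $p$-independent in $k$.*

**Lemma 3.2.** *Let $\Phi$ be anisotropic and satisfy* (I), *and let $e\in E^M$ be reduced. Suppose that $u\in L^N$ satisfies $|u|>1$ and $|e-Au^{(p)}|<|u|^p$. Then there is $t\in T$ with*
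$$|D_te-(D_tA)u^{(p)}|=|u|^p .$$

*Proof.* We have $|e|=|u|^p$, so the left side is at most $|u|^p$. Suppose that it is smaller for every $t\in T$.

Write $e=x^\nu e_0$ with a Laurent monomial $x^\nu$ in the $x_i$ and $|e_0|=1$. Since $|D_{x_i}e_0|<1$ and $|D_{x_i}A|<1$, the assumption for $t=x_i$ shows that $p$ divides $\nu_i$. Put $\pi=x^{\nu/p}$ and $u_0=u/\pi$. Then $|u_0|=1$ and $\bar e_0=\bar A\bar u_0^{(p)}$.

Consider the vector of absolute differentials
$$\omega=d\bar e_0-(d\bar A)\,\bar u_0^{(p)}\ \in\ (\Omega_{EP}\otimes_{EP}k)^M .$$
By the assumption for the $y_j$, its entries vanish in $\Omega_{EP|K}\otimes k$. So they come from $\Omega_K\otimes_Kk$. They also vanish in $\Omega_k$. Since $k|K$ is separable, the map $\Omega_K\otimes_Kk\to\Omega_k$ is injective. Hence $\omega=0$.

A derivation of $EP$ that kills $\gamma$ kills $\bar A$, and hence kills $\bar e_0$. So the entries of $\bar e_0$ lie in $(EP)^p(\gamma)$. Write
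$$\bar A=\sum_JA_J^{(p)}\gamma^J,\qquad\bar e_0=\sum_Je_J^{(p)}\gamma^J$$
over $EP$, with exponents less than $p$. Since $\gamma$ is $p$-independent in $k$, we get $A_J\bar u_0=e_J$ for all $J$.

This linear system over $EP$ has a solution in $k$, hence one in $EP$. That solution is nonzero because $\bar e_0\ne0$. Lift it to $u_1\in\mathcal O_E^N$. Then $|\pi u_1|=|u|>1$ and $|e-A(\pi u_1)^{(p)}|<|u|^p$. This contradicts the assumption that $e$ is reduced. $\square$

## 4. Deformations of Abhyankar subfields

In this section we solve additive systems approximately on smooth algebras.

A **chart** over an Abhyankar subfield $E'$ is a local ring $C$ that is a localization of a smooth $\mathcal O_{E'}$-algebra, together with a local $\mathcal O_{E'}$-homomorphism $\varepsilon:C\to\mathcal O_L$. The ring $C$ is normal and local, hence a domain. By (F1) it is a filtered colimit of smooth $K$-algebras.

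We write $E'C=E'\otimes_{\mathcal O_{E'}}C$, extend $\varepsilon$ to $E'C\to L$, and put
$$|g|_C=\inf\{|\lambda| : \lambda\in E',\ g\in\lambda C\}\qquad(g\in E'C).$$
This is an ultrametric, submultiplicative seminorm, and $|g|_C<1$ means that $g\in\mathcal M_{E'}C$. We can adjoin to a chart a variable $Y$ with any prescribed value $\varepsilon(Y)\in\mathcal O_L$, by localizing $C[Y]$.

Let $E\subseteq E'$ be Abhyankar subfields. A **deformation** of $E$ in $C$ is a $K$-homomorphism $\psi:E\to E'C$ such that
$$\varepsilon\psi(x)=x\quad\text{and}\quad|\psi(x)-x|_C<|x|\qquad(x\in E^\times).$$
Then $\psi(x)\in xC^\times$. In particular $\psi(\mathcal O_E)\subseteq C$ and $|\psi(x)|_C\le|x|$. For a polynomial $g$ over $E$, we write $g^\psi$ for the result of applying $\psi$ to its coefficients.

**Lemma 4.1.** *Let $\psi_1$ be a deformation of $E$ in $C$, and let $t\in T$. Let $\eta\in C$ satisfy $|\eta|_C<1$ and $\varepsilon(\eta)=0$. After replacing $C$ by a chart that is local-étale over it, there is a deformation $\psi$ of $E$ in $C$ with*
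$$\psi(x)-\psi_1(x)-\eta\,\psi_1(D_tx)\ \in\ x\,\eta^2C\qquad(x\in E).\tag{2}$$

*Proof.* For $x\ne0$, condition (2) is equivalent to
$$\psi(x)\in\psi_1(x)\big(1+\eta\,\psi_1(D_tx/x)+\eta^2C\big).$$
In this form it is visibly preserved under products and quotients.

Define $\psi$ on $K[T]$ by $\psi(t)=\psi_1(t)(1+\eta)$, and $\psi=\psi_1$ on the other elements of $T$. Then (2) holds for monomials. It holds for polynomials because no term of a polynomial is larger than the polynomial itself. So $\psi$ extends to $K(T)$, satisfies (2) there, and maps $\mathcal O_{K(T)}$ into $C$.

Form $C\otimes_{\mathcal O_{K(T)}}\mathcal O_E$ by means of $\psi$. Since $\varepsilon(\eta)=0$, this ring maps to $\mathcal O_L$ by $\varepsilon\otimes\mathrm{id}$. Let $C'$ be its localization at the preimage of $\mathcal M_L$. By (F2) it is a chart, and the second factor extends $\psi$ to a map $\mathcal O_E\to C'$.

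Both $\psi$ and $\psi_1+\eta\,\psi_1D_t$ define ring homomorphisms $\mathcal O_E\to C'/\eta^2C'$. They agree on $\mathcal O_{K(T)}$, and they agree modulo the maximal ideal. Since $\mathcal O_E$ is a localization of an étale $\mathcal O_{K(T)}$-algebra, they are equal. This proves (2) for units of $\mathcal O_E$. Every element of $E^\times$ is a unit times an element of $K(T)$, so $\psi$ extends to $E$ and satisfies (2). It is a deformation by (2). $\square$

The next proposition is the core of the paper.

**Proposition 4.2.** *Let $E$ be an Abhyankar subfield, $\Phi$ an additive system over $\mathcal O_E$, and $a\in E^M$. Let $z\in L^N$ be approximable over $E$ with $|\Phi(z)-a|<1$, and let $r>\max(1,|z|)$. Then there are a chart $C$ over an Abhyankar subfield $E'\supseteq E$, a deformation $\psi$ of $E$ in $C$, and $W\in(E'C)^N$ such that*
$$\varepsilon(W)=z,\qquad|W|_C<r,\qquad|\Phi^\psi(W)-\psi(a)|_C<1 .$$

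*Proof.* We first list four reductions.

(i) We may enlarge $E$, since a deformation can be restricted.

(ii) We may translate. Let $1<r'\le r$ and let $b\in E^N$ satisfy $|z-b|<r'$. Then $|b|<r$. If $W$ solves the problem for $(z-b,\ a-\Phi(b),\ r')$, then $W+\psi(b)$ solves it for $(z,a,r)$. By Lemma 2.2 a), such a $b$ exists for every $r'>1$ after enlarging $E$.

(iii) We may replace $A,B$ by matrices over $\mathcal O_E$ with the same residues. Indeed, suppose the entries change by at most $\delta<1$. By (ii) we can assume that $\delta r^p<1$. The change then affects neither the hypothesis nor the conclusion.

(iv) We may transform the variables and the equations by invertible matrices over $\mathcal O_E$.

We use induction on $M$ and, for fixed $M$, on $N$. If $N=0$, take $C=\mathcal O_E$ and $\psi=\mathrm{id}$.

**Case 1: there is $\xi\in k^N$ with $\bar A\xi^{(p)}=0$ and $\bar B\xi\ne0$.** By (i), (iv) and (iii), we may assume that
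$$\Phi_1=X_1+Q(X'),\qquad\Phi_i=\Phi_i(X')\quad(i\ge2),\qquad X'=(X_2,\dots,X_N).$$
After a translation we have $|z|<r_1$, where $r_1>1$ and $r_1^p<r$. Then $|a_1|\le r_1^p$. Enlarge $E$ so that it contains $\lambda\neq0$ with $|\Phi_1(z)-a_1|\le|\lambda|<1$.

Apply the induction hypothesis to $\Phi_2,\dots,\Phi_M$, the point $(z_2,\dots,z_N)$ and the bound $r_1$. We obtain $C$, $\psi$ and $W'$. Adjoin a variable $Y$ with $\varepsilon(Y)=(\Phi_1(z)-a_1)/\lambda$, and put
$$W_1=\psi(a_1)-Q^\psi(W')+\lambda Y .$$
Then $\varepsilon(W_1)=z_1$ and $|W_1|_C\le r_1^p<r$. The error in the first equation is $\lambda Y$, so $W=(W_1,W')$ is a solution.

Only the assertion for $M-1$ equations was used. Hence Case 1 is settled for $M$ equations and *any* number of variables.

**Case 2: there is $\xi\ne0$ with $\bar A\xi^{(p)}=0$ and $\bar B\xi=0$.** As before, we may assume that $X_1$ does not occur in $\Phi$, and that $E$ contains $\lambda\ne0$ with $|z_1|\le|\lambda|<r$. Apply the induction hypothesis to the other variables. Then put $W_1=\lambda Y$, for a new variable $Y$ with $\varepsilon(Y)=z_1/\lambda$.

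**Case 3: $\Phi$ is anisotropic.** Enlarge $E$ so that (I) holds. Since $|a|<r^p$, the vector $b$ of Lemma 3.1 satisfies $|z-b|<r$. By (ii) we may therefore assume that $a$ is reduced.

Suppose first that $|z|\le1$. After enlarging $E$, there are $b\in E^N$ and $\lambda\in E^\times$ with $|z-b|\le|\lambda|<1$. Take $\psi=\mathrm{id}$ and $W=b+\lambda Y$, for an $N$-tuple $Y$ of variables with $\varepsilon(Y)=(z-b)/\lambda$. This is a solution.

Now let $R=|z|>1$, so that $R<r$. Then $|a-Az^{(p)}|\le R<R^p$, and hence $|a|=R^p$. Choose $s\in E$ with $|s|=R^{-p}$. By Lemma 3.2 there is a derivation $D=D_t$ of $E$ with
$$|(DA)z^{(p)}-Da|=R^p .$$
We keep $E$ and $D$ fixed from now on. Choose an Abhyankar subfield $E_1\supseteq E$ and $z_0\in E_1^N$ with $|z-z_0|<R$. The vector
$$v=s\,\big((DA)z_0^{(p)}-Da\big)\in E_1^M$$
satisfies $|v|=1$.

Choose $R_0$ with $\max(1,|z-z_0|)<R_0<R$. Then choose $r_1$ with $1<r_1<R_0$, so close to $1$ that
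$$r_1(R_0/R)^p<1,\qquad r_1R^{1-p}<1,\qquad r_1^2R^{-p}<1 .\tag{3}$$
Enlarge $E_1$ so that there is $b\in E_1^N$ with $|z-b|<r_1$.

The additive system $\Phi(X)+vX_{N+1}$ over $\mathcal O_{E_1}$ falls under Case 1. Apply that case with the point $(z-b,0)$, the right side $a-\Phi(b)$ and the bound $r_1$, and translate back. We obtain a chart $C$, a deformation $\psi_1$ of $E_1$, a tuple $W$ and an element $\Xi$ such that
$$\varepsilon(W)=z,\qquad\varepsilon(\Xi)=0,\qquad|W-\psi_1(b)|_C<r_1,\qquad|\Xi|_C<r_1,$$
$$|\Phi^{\psi_1}(W)+\psi_1(v)\,\Xi-\psi_1(a)|_C<1 .\tag{4}$$
It follows that $|W-\psi_1(z_0)|_C\le R_0$ and $|W|_C\le R<r$.

Put $\eta=\psi_1(s)\,\Xi$. Then $|\eta|_C\le r_1R^{-p}<1$ and $\varepsilon(\eta)=0$. Let $\psi$ be the deformation of $E$ that Lemma 4.1 attaches to $\psi_1|_E$, $t$ and $\eta$. By (2) and the definition of $v$,
$$\begin{aligned}\Phi^\psi(W)-\psi(a)={}&\Phi^{\psi_1}(W)+\psi_1(v)\,\Xi-\psi_1(a)\\&+\eta\,\psi_1(DA)\,(W-\psi_1(z_0))^{(p)}+\eta\,\psi_1(DB)\,W+\Delta ,\end{aligned}$$
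where $|\Delta|_C\le|\eta|_C^2R^p$. The first line has seminorm less than $1$ by (4). The three terms in the second line are bounded by the three numbers in (3). So $\psi$ and $W$ are as required. $\square$

## 5. The general case

In this section we pass from additive systems to arbitrary polynomials, and then prove the results of Section 1.

**Lemma 5.1.** *A $k$-subalgebra $\mathcal A\subseteq k[X_1,\dots,X_N]$ that is stable under all Hasse derivatives is generated by additive polynomials.*

*Proof.* Let $\mathcal A_0$ be the subalgebra generated by the additive elements of $\mathcal A$. Fix a monomial order. Call a monomial *mixed* if it is neither $1$ nor of the form $X_i^{p^n}$. Every $g\in\mathcal A\setminus\mathcal A_0$ contains a mixed monomial. If such a $g$ exists, choose one whose largest mixed monomial $X^J$ is minimal.

Suppose that $p^n$ occurs with a nonzero digit in the $p$-adic expansion of $J_i$. Define $J'\ne0$ by $X^{J'}=X^J/X_i^{p^n}$. The operator $\partial^{J'}$ sends monomials that are not mixed to constants. By Lucas' theorem, $\partial^{J'}g$ therefore has leading monomial $X_i^{p^n}<X^J$. Hence $\partial^{J'}g\in\mathcal A_0$.

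A suitable product of these derivatives has leading monomial $X^J$. Subtracting a multiple of it from $g$ contradicts the choice of $g$. $\square$

In the next two statements, $E$ is an Abhyankar subfield and $z\in L^N$ is approximable over $E$. We put $\|g\|_z=\max_I|\partial^Ig(z)|$. If $\|g\|_z\le1$, we write $\bar g\in k[X]$ for the reduction of $g(z+X)$.

**Lemma 5.2.** *Let $g_1,\dots,g_n\in E[X]$ satisfy $\|g_i\|_z\le1$. After enlarging $E$, there are additive polynomials $\sigma_1,\dots,\sigma_l$ over $\mathcal O_E$, elements $a_j\in E$ with $|\sigma_j(z)-a_j|<1$, and polynomials $H_i$ over $\mathcal O_E$ such that*
$$g_i=H_i(\sigma_1-a_1,\dots,\sigma_l-a_l)+g_i',\qquad\|g_i'\|_z<1 .$$

*Proof.* Let $\mathcal A$ be the $k$-algebra generated by all $\partial^I\bar g_i$. It is stable under Hasse derivatives. By Lemma 5.1 we can write $\bar g_i=\bar H_i(s_1,\dots,s_l)$ with additive polynomials $s_j\in\mathcal A$.

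Enlarge $E$ so that the finitely many coefficients involved lie in $EP$. Then $\bar H_i$ lifts to a polynomial $H_i$ over $\mathcal O_E$, and $s_j$ lifts to an additive polynomial $\sigma_j$ over $\mathcal O_E$. Lifting an expression of $s_j$ in the generators of $\mathcal A$ gives $h_j\in E[X]$ with $\|h_j\|_z\le1$ and $\bar h_j=s_j$. In particular $|h_j(z)|<1$.

The polynomial $q_j=\sigma_j-h_j$ satisfies $|\partial^Iq_j(z)|<1$ for all $I\ne0$. Hence there is $r>1$ such that $|q_j(z)-q_j(b)|<1$ whenever $|z-b|<r$. By Lemma 2.2 a) we may take such a $b$ in $E^N$. Put $a_j=q_j(b)$. Then $|\sigma_j(z)-a_j|<1$, so $\sigma_j-a_j$ has reduction $s_j$. The assertion follows. $\square$

**Proposition 5.3.** *Let $g_1,\dots,g_n\in E[X]$ satisfy $\|g_i\|_z\le1$. There are a chart $C$ over some $E'\supseteq E$, a deformation $\psi$ of $E$ in $C$, and $W\in(E'C)^N$ with $\varepsilon(W)=z$ and $g_i^\psi(W)\in C$ for all $i$.*

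*Proof.* Apply Lemma 5.2. Let $p^q$ bound the degrees of the $\sigma_j$, and let $d$ bound the degrees of the $g_i'$. Choose $r>1$ with $\|g_i'\|_z\,r^d<1$ for all $i$. After enlarging $E$ and translating the variables, we may assume that $|z|^{p^q}<r$. The coefficient of $X^I$ in $g_i'$ then has absolute value at most $\|g_i'\|_z\,r^{d-|I|}$.

Introduce $N$-tuples of variables $U_0,\dots,U_q$. Write $\sigma_j(X)=\ell_j(X,X^{(p)},\dots,X^{(p^q)})$ with linear forms $\ell_j$. Apply Proposition 4.2 to the system
$$U_\nu^{(p)}-U_{\nu+1}=0\quad(0\le\nu<q),\qquad\ell_j(U_0,\dots,U_q)=a_j ,$$
the point $(z,z^{(p)},\dots,z^{(p^q)})$ and the bound $r$. Let $(W_0,\dots,W_q)$ be the resulting tuple, and put $W=W_0$.

Since Frobenius is additive, $|W_\nu-W^{(p^\nu)}|_C<1$ for all $\nu$. Hence $|\sigma_j^\psi(W)-\psi(a_j)|_C<1$. From $|W|_C<r$ we get $|(g_i')^\psi(W)|_C<1$. The coefficients of $H_i^\psi$ lie in $C$. Therefore $g_i^\psi(W)\in C$. $\square$

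**Proof of Theorem 1.1.** Write each $\zeta\in Z$ as $g_\zeta(w)/h_\zeta(w)$, as in the definition of $\mathcal O_{w,\rho}$. Let $\mathfrak p\subset E[X]$ be the prime ideal of $w$. It has height $m$. By (S), the $f_i$ generate the maximal ideal of the regular local ring $E[X]_{\mathfrak p}$.

Choose an Abhyankar subfield $E_1\supseteq E$ whose value group contains all $\rho_j$, $\|f_i\|$ and $\|h_\zeta\|$. Over $E_1$ we rescale the variables and the polynomials, using the same factor for $g_\zeta$ and $h_\zeta$. In the new coordinates the radii are $1$, and $w$ becomes a point $z$ that is approximable over $E_1$ by (A). Moreover,
$$\|f_i\|_z=1,\qquad\|g_\zeta\|_z\le\|h_\zeta\|_z=|h_\zeta(z)|=1,$$
and the Jacobian minor in (S) has absolute value $1$ at $z$.

Apply Proposition 5.3 to the $f_i$, $g_\zeta$, $h_\zeta$ and all their Hasse derivatives. For an $N$-tuple $Y$ of variables, the polynomials $f_i^\psi(W+Y)$, $g_\zeta^\psi(W+Y)$ and $h_\zeta^\psi(W+Y)$ then lie in $C[Y]$. The map $\varepsilon$ extends to
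$$C[Y]\big/\big(f_1^\psi(W+Y),\dots,f_m^\psi(W+Y)\big)$$
by $Y\mapsto0$. Let $C'$ be the localization of this ring at the preimage of $\mathcal M_L$. The Jacobian minor is a unit in $C'$, so $C'$ is a chart.

Consider the homomorphism $\chi:E_1[X]\to E'C'$ given by $g\mapsto g^\psi(W+Y)$. It kills the $f_i$, and $\varepsilon\chi$ is evaluation at the given point. Let $g\in\mathfrak p$. Then $ug\in(f_1,\dots,f_m)$ for some $u\in E[X]\setminus\mathfrak p$. Since $\varepsilon\chi(u)\ne0$ and $E'C'$ is a domain, $\chi(g)=0$. So $\chi$ induces a $K$-homomorphism $E[w]\to E'C'$.

Each $\chi(g_\zeta)$ lies in $C'$. Each $\chi(h_\zeta)$ is a unit of $C'$, because its image under $\varepsilon$ is a unit. We thus obtain a $K$-homomorphism $K[Z]\to C'$ whose composite with $\varepsilon$ is the inclusion.

As $C'$ is a filtered colimit of smooth $K$-algebras, this map factors through a smooth $K$-algebra $S$. Applying Lemma 2.1 to the image of $S$ in $\mathcal O_L$ gives the required factorization $K[Z]\to S\to\mathcal O_F$. $\square$

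**Proof of Corollaries 1.2 and 1.3.** An algebra is a filtered colimit of smooth algebras if every map to it from a finitely presented algebra factors through a smooth one. This gives Corollary 1.2.

For Corollary 1.3, enlarge $Z$ so that $F=K(Z)$, and take a factorization $K[Z]\to S\to\mathcal O_F$ with $S$ smooth. We may assume that $S$ is a domain. The first map is injective, and $P$ defines a $K$-rational point of $\operatorname{Spec}S$.

Send a regular system of parameters at this point to elements of $tK[[t]]$ that are algebraically independent over $K$. This defines an injective homomorphism $S\to K[[t]]$, and its restriction to $K[Z]$ gives the embedding of $F$. A large field $K$ is existentially closed in $K((t))$ (see [KK3, Section 2]), and hence in $F$. $\square$

## 6. Limit places of large transcendence defect

The following construction uses the type of equation considered in [Ku].

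**Proposition 6.1.** *For every $m\ge1$ there is a rational limit place of rational rank $1$ on a function field of transcendence degree $m+1$. Its valuation ring is a single ring $\mathcal O_{w,\rho}$, for which* (A) *holds with equality in every coordinate.*

*Proof.* Let $K_n$ be the rational function field over $\mathbb F_p$ in the variables $c$, $\alpha_{j,n}$ and $\beta_{j,l}$, where $1\le j\le m$ and $1\le l\le n$. Embed $K_{n-1}$ in $K_n$ by
$$\alpha_{j,n-1}=\alpha_{j,n}^p+c\,\beta_{j,n}^p ,$$
and let $K=\bigcup_nK_n$. Put $E=K(t)$, and let $H$ be the field of Hahn series over $K$ with exponents in $\mathbb Z[1/p]$. Choose distinct positive integers $e_1,\dots,e_m$ prime to $p$. The polynomials
$$f_j=X_j^p+c\,Y_j^p-X_j-\alpha_{j,0}\,t^{-e_j}$$
have the common zero $z\in H^{2m}$ with coordinates
$$x_j=\sum_{n\ge1}\alpha_{j,n}\,t^{-e_j/p^n},\qquad y_j=\sum_{n\ge1}\beta_{j,n}\,t^{-e_j/p^n}.$$

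Their translates to $z$ are $\bar f_j=X_j^p+cY_j^p-X_j$, and these generate a prime ideal of $K[X,Y]$. Every class in $H[X,Y]/(f)$ has a unique representative $g$ of degree less than $p$ in each $X_j$. This degree condition is invariant under translation. Hence $g\mapsto\|g\|_z$ is a multiplicative norm on $H[X,Y]/(f)$. It induces a place $P$ on $F=\operatorname{Frac}\big(E[X,Y]/(f)\big)$, with value group contained in $\mathbb Z[1/p]$.

Let $w$ be the class of $(X,Y)$, and let all radii be $1$. Each entry of $w-z$ has absolute value $1$ and residue transcendental over $K$. So each entry of $w$ has distance at least $1$ from $\tilde E$, and the truncations of $z$ show that the infimum is exactly $1$. Since $|w-z|\le1$, we have $\|\cdot\|=\|\cdot\|_z$. This gives (S) and $\mathcal O_{w,\rho}=\mathcal O_F$.

It remains to show that $FP=K$. Let $g$ be a polynomial over some field $K(t^{1/p^n})$ with $\|g\|_z\le1$. These fields have the same residue field as $H$ and contain the truncations of $z$, so the proof of Lemma 5.2 applies within their union. It shows that $\bar g$ is a polynomial in additive polynomials $\sigma$ over $K$ for which $\sigma(z)$ has only finitely many terms with negative exponent. It suffices to show that every such $\sigma$ lies in the ideal $(\bar f)$.

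Subtracting multiples of Frobenius powers of the $\bar f_j$, we may assume that
$$\sigma=\sum_j\lambda_jX_j+\sum_{j,l}\mu_{j,l}Y_j^{p^l},$$
with coefficients in some $K_{n_0}$. For each $j$ and all large $n$, the coefficient of $t^{-e_j/p^n}$ in $\sigma(z)$ vanishes:
$$\lambda_j\alpha_{j,n}+\sum_l\mu_{j,l}\,\beta_{j,n+l}^{\,p^l}=0 .$$
The $\beta_{j,i}$ with $i>n_0$ are algebraically independent over $K_{n_0}$. For $n\ge n_0+2$, the element $\alpha_{j,n}^{p^{n-n_0}}$ is a polynomial in them that involves $\beta_{j,n_0+1}$, and this variable does not occur in the other terms. Hence $\lambda_j=0$, and then all $\mu_{j,l}=0$.

Thus every $\bar g$ is constant modulo $(\bar f)$, and $FP=K$. $\square$
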